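\documentclass[preprint,11pt]{elsarticle}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Lo}{\mathcal{L}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\TP}{\mathrm{TP}_{2}}
\newcommand{\ALC}{\mathrm{ALC}}

\begin{document}

\begin{frontmatter}
\title{Preservation of unimodality and Tur\'an inequalities\\ under Hadamard products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Write $\W(p)$ for the numerator of the series $\sum_{t\ge0}p(t)x^t$. Liu and Mao proved that $\W(pq)$ is log-concave with no internal zeros whenever $\W(p)$ and $\W(q)$ are. We replace log-concavity by an explicit weaker inequality. If $\W(q)$ satisfies it, then multiplication by $q$ preserves unimodality. The weaker inequality is itself preserved, with a sharp bound on the failure of log-concavity that contains the theorem of Liu and Mao. It is also necessary and sufficient for multiplication by $q$ to preserve the property of having at most one sign change. In the opposite direction, we prove that the Tur\'an inequalities of any order $r$ are preserved when $\W(q)$ satisfies those of order $3r$. This implies Wagner's theorem on real zeros.
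\end{abstract}
\end{frontmatter}

\section{Introduction}
For a real polynomial $p$ of degree at most $d$, define $\W_d(p)$ by
\begin{equation*}
\sum_{t\ge0}p(t)x^t=\frac{\W_d(p)(x)}{(1-x)^{d+1}},
\end{equation*}
and put $\W(p)=\W_{\deg p}(p)$ when $p\ne0$. The series of $pq$ is the Hadamard product of the series of $p$ and $q$. Thus $\W(pq)$ describes the $h^*$-polynomial of a Cartesian product of lattice polytopes~\cite{FH24} and the $h$-polynomial of a Segre product~\cite{FK14}.

We identify a polynomial with its coefficient sequence, extended by zeros to $\Z$. A nonnegative sequence $w$ has \emph{no internal zeros} if its support is an interval. It is \emph{LC-NIZ} if, in addition, $w_j^2\ge w_{j-1}w_{j+1}$ for all $j$. It is \emph{unimodal} if it first weakly increases and then weakly decreases.

Wagner~\cite{Wag92} showed that $\W(pq)$ has only nonpositive real zeros if $\W(p)$ and $\W(q)$ do. Br\"and\'en, Ferroni and Jochemko~\cite{BFJ24} obtained the analogue for ultra log-concavity and asked about the LC-NIZ property. Liu and Mao~\cite[Theorem 1.2]{LM26} answered their question: if $\W(p)$ and $\W(q)$ are LC-NIZ, then so is $\W(pq)$. Unimodality, by contrast, is not preserved~\cite[Example 3.5]{FH24}, even for lattice polytopes~\cite{Bal23}. See~\cite{Liu26} for a recent overview.

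For ordinary multiplication, Keilson and Gerber~\cite{KG71} proved that the factors preserving unimodality are exactly the LC-NIZ ones. For Hadamard products, less is needed.

\begin{definition}\label{def:ALC}
A nonzero nonnegative finite sequence $w$ with no internal zeros is \emph{almost log-concave of order $n$} (or $\ALC(n)$) if
\begin{equation}\label{eq:ALC}
w_j\bigl(w_{j-1}+(n+1)w_j+w_{j+1}\bigr)\ge(n+3)\,w_{j-1}w_{j+1}\qquad\text{for all }j.
\end{equation}
Its \emph{defect} $\delta(w)$ is the least $\delta\ge1$ such that $w_{k-1}w_l\le\delta\,w_kw_{l-1}$ for all $k<l$.
\end{definition}

Thus $\delta(w)=1$ exactly when $w$ is LC-NIZ. By the inequality of arithmetic and geometric means, a nonzero LC-NIZ sequence is $\ALC(n)$ for every $n\ge0$. The converse is far from true: \eqref{eq:ALC} holds at $j$ as soon as $w_j\ge(n+3)\min(w_{j-1},w_{j+1})$, however large the other neighbour is. Our main result is the following.

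\begin{theorem}\label{thm:main}
Let $\deg p=m$ and $\deg q=n$, and suppose that $\W(q)$ is $\ALC(n)$.
\begin{enumerate}
\item[{\rm(i)}] If $\W(p)$ is nonnegative and unimodal, then so is $\W(pq)$.
\item[{\rm(ii)}] If $\W(p)$ is $\ALC(m)$, then $\W(pq)$ is $\ALC(m+n)$ and
\begin{equation}\label{eq:defect}
\delta(\W(pq))\le\delta(\W(p))\,\delta(\W(q)).
\end{equation}
\end{enumerate}
\end{theorem}

The theorem of Liu and Mao is the case of \eqref{eq:defect} in which both defects equal $1$. The bound \eqref{eq:defect} is sharp for all values of the two defects (Remark~\ref{rem:sharp}). The hypothesis on $q$ is optimal in the following sense. Sign changes are always counted after deleting zeros.

\begin{theorem}\label{thm:char}
Let $\deg q=n$ and let $\W(q)$ be nonnegative. The following are equivalent.
\begin{enumerate}
\item[{\rm(a)}] $\W(q)$ is $\ALC(n)$.
\item[{\rm(b)}] $\W(pq)$ has at most one sign change whenever $\W(p)$ has at most one.
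\item[{\rm(c)}] $\W(pq)$ has at most one sign change for every $p$ of degree one.
\end{enumerate}
\end{theorem}

Our last result concerns the range between log-concavity and real-rootedness. The \emph{Jensen polynomials} of $w$ are
\begin{equation*}
J_{r,k}(w;x)=\sum_{l=0}^r\binom rl w_{k+l}x^l .
\end{equation*}
For $r\ge2$, let $\T_r$ be the set of nonnegative finite sequences with no internal zeros such that $J_{r,k}$ is real-rooted or zero for every $k\in\Z$. These conditions are the \emph{Tur\'an inequalities of order $r$}; see~\cite{Dim98,GORZ19}. The classes $\T_r$ decrease with $r$. The first is the class of LC-NIZ sequences, and their intersection consists of the nonnegative real-rooted polynomials (Remark~\ref{rem:wagner}).

\begin{theorem}\label{thm:turan}
Let $r\ge2$. If $\W(p)\in\T_r$ and $\W(q)\in\T_{3r}$, then $\W(pq)\in\T_r$.
\end{theorem}

Letting $r\to\infty$ recovers Wagner's theorem. One would like to replace $3r$ by $r$. For $r=2$ this is the theorem of Liu and Mao. For $r\ge3$ we can neither prove nor disprove it.

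Section~\ref{sec:prelim} collects the facts we need. In Section~\ref{sec:matrix} we show that the matrix of multiplication by $q$ is totally positive of order two, and in Section~\ref{sec:proofmain} we deduce Theorems~\ref{thm:main} and~\ref{thm:char}. Sections~\ref{sec:lor} and~\ref{sec:proofturan} prove Theorem~\ref{thm:turan}. Section~\ref{sec:app} treats lattice polytopes.

\section{Preliminaries}\label{sec:prelim}
We have $\W_d(p)=\sum_ia_ix^i$ exactly when $p=\sum_ia_i\binom{t+d-i}{d}$. Following~\cite{LM26}, put
\begin{equation*}
H_{m,n}(u,v)=\binom{m+u-v}{u}\binom{n-u+v}{v}=\frac{(m+u-v)!\,(n-u+v)!}{u!\,(n-u)!\,v!\,(m-v)!}
\end{equation*}
for $0\le u\le n$ and $0\le v\le m$, and put $H_{m,n}(u,v)=0$ otherwise. For finite sequences $a,b$ indexed by $\Z$, define
\begin{equation}\label{eq:bullet}
(a\bullet b)_k=\sum_{i,j\in\Z}H_{m,n}(k-i,k-j)\,a_ib_j .
\end{equation}

\begin{lemma}[{\cite[Eq. (9)]{FK14}, \cite[Lemma 2.1]{LM26}}]\label{lem:coeff}
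If $\deg p\le m$ and $\deg q\le n$, then $\W_{m+n}(pq)=\W_m(p)\bullet\W_n(q)$.
\end{lemma}

A nonnegative matrix is $\TP$ if all its $2\times2$ minors are nonnegative. For nonnegative finite sequences $f,g$ and $\delta\ge1$, write $f\preceq_\delta g$ if $f_lg_k\le\delta f_kg_l$ for all $k<l$. We abbreviate $\preceq_1$ to $\preceq$. A real sequence $w$ has \emph{pattern $(+,-)$} if there are no $k<l$ with $w_k<0<w_l$. Clearly $f\preceq g$ implies that $f-g$ has pattern $(+,-)$. Apart from the parameter $\delta$, the next lemma is classical~\cite{Kar68}.

\begin{lemma}\label{lem:TP}
Let $M$ be a $\TP$ matrix indexed by $\Z\times\Z$ whose columns have finite support.
\begin{enumerate}
\item[{\rm(i)}] If $f\preceq_\delta g$, then $Mf\preceq_\delta Mg$.
\item[{\rm(ii)}] If a finite sequence $w$ has pattern $(+,-)$, then so has $Mw$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $k<l$,
\begin{equation*}
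\delta(Mf)_k(Mg)_l-(Mf)_l(Mg)_k=\sum_{i,j}M_{k,i}M_{l,j}(\delta f_ig_j-f_jg_i).
\end{equation*}
The terms with $i=j$ are nonnegative. For $i<j$ we have $\delta f_ig_j-f_jg_i\ge0$ and $M_{k,i}M_{l,j}\ge M_{k,j}M_{l,i}$. So the terms $(i,j)$ and $(j,i)$ add up to at least $M_{k,j}M_{l,i}(\delta-1)(f_ig_j+f_jg_i)\ge0$. This proves (i). For (ii), apply (i) with $\delta=1$ to the positive and negative parts of $w$.
\end{proof}

The remaining facts are used only for Theorem~\ref{thm:turan}. A polynomial is \emph{stable} if it is zero or does not vanish when all variables lie in the open upper half-plane. If $F$ has degree at most $\kappa$ in $x$, its \emph{polarization} in $x$ replaces $x^j$ by $e_j(x_1,\dots,x_\kappa)/\binom\kappa j$, where $e_j$ is the elementary symmetric polynomial. Stability is preserved by products, nonnegative directional derivatives, nonnegative linear substitutions and polarization. If $F\neq0$ is stable, then $\operatorname{Im}(\partial_iF/F)\le0$ when all variables lie in the upper half-plane. See~\cite{Wag11}.

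A homogeneous polynomial with nonnegative coefficients is \emph{Lorentzian} if its support is M-convex and all its partial derivatives of degree two are stable. We use the following results of Br\"and\'en and Huh~\cite[Sections 2 and 3.1]{BH20}.
\begin{enumerate}
\item[(L1)] Homogeneous stable polynomials with nonnegative coefficients are Lorentzian. The four operations above preserve the Lorentzian property.
\item[(L2)] The Hessian of a nonzero Lorentzian polynomial of degree at least two has exactly one positive eigenvalue at each point of the open positive orthant.
\item[(L3)] The form $\sum_j\binom njw_jx^jy^{n-j}$ is Lorentzian if and only if $(w_0,\dots,w_n)$ is LC-NIZ.
\end{enumerate}

\section{The matrix of multiplication by a polynomial}\label{sec:matrix}
In this section $b=\W(q)$ is nonnegative and $n=\deg q$. For real $\omega$, the identity
\begin{equation*}
(t-\omega)\binom{t+n-j}{n}=(j-\omega)\binom{t+n+1-j}{n+1}+(n+1-j+\omega)\binom{t+n-j}{n+1}
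\end{equation*}
shows that $\W((t-\omega)q)$ is the sequence $L_\omega b$ given by
\begin{equation}\label{eq:L}
(L_\omega b)_j=(j-\omega)b_j+(n+2-j+\omega)b_{j-1}.
\end{equation}
Put $f=L_{-1}b$ and $g=L_0b$. Both sequences are nonnegative, and
\begin{equation}\label{eq:fg}
L_\omega b=-\omega f+(1+\omega)g,\qquad f_j-g_j=b_j-b_{j-1}.
\end{equation}

\begin{lemma}\label{lem:fg}
The sequence $b$ is $\ALC(n)$ if and only if $f\preceq g$.
\end{lemma}

\begin{proof}
Expanding \eqref{eq:L} gives
\begin{equation*}
f_jg_{j+1}-f_{j+1}g_j=b_j\bigl(b_{j-1}+(n+1)b_j+b_{j+1}\bigr)-(n+3)b_{j-1}b_{j+1}.
\end{equation*}
Suppose that $f\preceq g$. Then \eqref{eq:ALC} holds. Moreover $f-g$ has pattern $(+,-)$, so $b$ is unimodal by \eqref{eq:fg} and has no internal zeros.

Conversely, let $b$ be $\ALC(n)$ with support $[\alpha,\beta]$. The vector $(f_j,g_j)$ lies in the closed first quadrant and is nonzero exactly for $\alpha\le j\le\beta+1$. By the displayed identity, its polar angle weakly increases with $j$. Hence $f\preceq g$.
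\end{proof}

Lemma~\ref{lem:fg} deals with factors of degree one. To pass to degree $m$, we use that two consecutive basis polynomials $\binom{t+m-i}{m}$ and $\binom{t+m-i-1}{m}$ are linear multiples of a common polynomial. We let the linear factors act on $q$ first and the common factor afterwards.

\begin{lemma}\label{lem:kernel}
For fixed $m,n\ge0$ and $i\in\Z$, the matrix $[H_{m,n}(k-i,k-j)]_{k,j\in\Z}$ is $\TP$.
\end{lemma}

\begin{proof}
The entry vanishes unless $-m\le j-i\le n$, and in that range it equals
\begin{equation*}
\binom n{k-i}\cdot\binom m{k-j}\cdot\frac{(m-i+j)!\,(n+i-j)!}{m!\,n!}.
\end{equation*}
So the matrix arises from the $\TP$ Toeplitz matrix $\bigl[\binom m{k-j}\bigr]$ by multiplying rows and columns by nonnegative numbers.
\end{proof}

\begin{proposition}\label{prop:TP}
Let $b$ be $\ALC(n)$. For every $m\ge0$, the matrix of the map $a\mapsto a\bullet b$,
\begin{equation*}
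M_{k,i}=\sum_jH_{m,n}(k-i,k-j)\,b_j\qquad(k,i\in\Z),
\end{equation*}
is $\TP$.
\end{proposition}

\begin{proof}
For $m=0$ we have $M_{k,i}=b_k$ if $0\le k-i\le n$ and $M_{k,i}=0$ otherwise, so the claim is clear. Let $m\ge1$, $H=H_{m,n}$ and $H'=H_{m-1,n+1}$. For $1\le u\le n$ and all $v$, we claim that
\begin{align}
mH(u,v)&=(m+u-v)H'(u,v)+(n+1-m-u+v)H'(u,v-1),\label{eq:rec1}\\
mH(u-1,v)&=(u-v)H'(u,v)+(n+1-u+v)H'(u,v-1).\label{eq:rec2}
\end{align}
All terms vanish unless $0\le v\le m$. In that range put $s=m+u-v$ and $s'=n-u+v$. Then
\begin{equation*}
\bigl(H(u-1,v),\,H'(u,v),\,H'(u,v-1)\bigr)=\frac{H(u,v)}{s(n-u+1)}\bigl(u(s'+1),\,(m-v)(s'+1),\,sv\bigr).
\end{equation*}
So the two claims reduce to the identities
\begin{equation*}
(s'+1)(m-v)+(n+1-s)v=m(n-u+1),\qquad(u-v)(m-v)+sv=mu .
\end{equation*}

Fix $i$ and let $K=[H'(k-i,k-j)]_{k,j}$. Put $u=k-i$ and $v=k-j$ in \eqref{eq:rec1} and \eqref{eq:rec2}, multiply by $b_j$, and sum over $j$. By \eqref{eq:L},
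\begin{equation*}
mM_{k,i}=(KL_{i-m}b)_k,\qquad mM_{k,i+1}=(KL_ib)_k\qquad(1\le k-i\le n).
\end{equation*}
By \eqref{eq:fg}, the pair $(L_{i-m}b,L_ib)$ is obtained from $(f,g)$ by a linear map of determinant $m$. Hence, for $i+1\le k<l\le i+n$,
\begin{equation}\label{eq:adjacent}
M_{k,i}M_{l,i+1}-M_{k,i+1}M_{l,i}=\frac1m\bigl((Kf)_k(Kg)_l-(Kf)_l(Kg)_k\bigr)\ge0 .
\end{equation}
The inequality follows from Lemmas~\ref{lem:fg}, \ref{lem:kernel} and~\ref{lem:TP}(i).

Now take $k<l$ and $i<i'$. The corresponding minor is nonnegative unless $M_{k,i'}M_{l,i}>0$, so assume this. If $b$ has support $[\alpha,\beta]$, then an entry $M_{y,z}$ is positive exactly when $0\le y-z\le n$ and $\alpha\le y\le\beta+m$. Therefore $i'\le k<l\le i+n$, and the rows $k,l$ are positive in all columns from $i$ to $i'$. By \eqref{eq:adjacent}, the ratio $M_{l,z}/M_{k,z}$ weakly increases for $i\le z\le i'$. This proves that the minor is nonnegative.
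\end{proof}

\begin{remark}
When $b$ is LC-NIZ, Proposition~\ref{prop:TP} can also be derived from the properties of $H_{m,n}$ that Liu and Mao obtain with Bernstein polynomials~\cite[Sections 2 and 3]{LM26}. That route uses the log-concavity of $b$.
\end{remark}

\section{Proof of the main theorem}\label{sec:proofmain}

\begin{proof}[Proof of Theorem~\ref{thm:char}]
A sequence $w$ has at most one sign change exactly when $w$ or $-w$ has pattern $(+,-)$. So (a) implies (b) by Lemma~\ref{lem:coeff}, Proposition~\ref{prop:TP} and Lemma~\ref{lem:TP}(ii). Clearly (b) implies (c).

Assume (c), and let $f,g$ be as in Section~\ref{sec:matrix}. Consider the polar angles of the nonzero vectors $(f_j,g_j)$. If they were not monotone, some line through the origin would strictly separate one of the vectors from both an earlier and a later one. We may choose this line different from the diagonal. By \eqref{eq:fg}, some $L_\omega b$ would then have two sign changes, contrary to (c). So the angles are monotone. By \eqref{eq:fg}, the first nonzero vector has $f_j>g_j$ and the last has $f_j<g_j$. Hence the angles weakly increase, that is, $f\preceq g$. Lemma~\ref{lem:fg} gives (a).
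\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $a=\W(p)$, $b=\W(q)$ and $c=\W(pq)=a\bullet b$. The sequence $c$ is nonnegative by \eqref{eq:bullet}.

\medskip\noindent\textbf{Unimodality.}
If $a$ is unimodal, then $\W_{m+1}(p)=(1-x)a$ has pattern $(+,-)$. Apply Proposition~\ref{prop:TP} with $m+1$ in place of $m$, together with Lemma~\ref{lem:TP}(ii). We find that $\W_{m+n+1}(pq)=(1-x)c$ has pattern $(+,-)$. Thus $c$ is unimodal.

\medskip\noindent\textbf{Almost log-concavity.}
From now on let $a$ be $\ALC(m)$. Let $\ell$ be a polynomial of degree one. By Theorem~\ref{thm:char}, $\W(\ell p)$ has at most one sign change, and therefore so has $\W(\ell pq)$. Theorem~\ref{thm:char}, applied to $pq$, shows that $c$ is $\ALC(m+n)$.

\medskip\noindent\textbf{The defect.}
As in~\cite{LM26}, we shift the two factors one at a time. Let $(Sw)_j=w_{j-1}$. By definition, $a\preceq_{\delta(a)}Sa$ and $b\preceq_{\delta(b)}Sb$. Put $e=(Sa)\bullet b$. Proposition~\ref{prop:TP} and Lemma~\ref{lem:TP}(i) give $c\preceq_{\delta(a)}e$.

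Since $H_{m,n}(u,v)=H_{n,m}(v,u)$, Proposition~\ref{prop:TP} also shows that $w\mapsto a\bullet w$ has a $\TP$ matrix. The same is then true of $w\mapsto(Sa)\bullet w=S(a\bullet S^{-1}w)$. Hence $e\preceq_{\delta(b)}(Sa)\bullet(Sb)=Sc$.

Let $a$ and $b$ have supports $[\alpha,\beta]$ and $[\alpha',\beta']$. By \eqref{eq:bullet}, the supports of $c$ and $e$ are
\begin{equation*}
[\alpha,\beta+n]\cap[\alpha',\beta'+m]\qquad\text{and}\qquad[\alpha+1,\beta+n+1]\cap[\alpha',\beta'+m].
\end{equation*}
So if $k<l$ and $c_{k-1}c_l>0$, then $c_k$ and $e_k$ are positive, and
\begin{equation*}
\frac{c_l}{c_k}\le\delta(a)\frac{e_l}{e_k}\le\delta(a)\delta(b)\frac{c_{l-1}}{c_{k-1}}.
\end{equation*}
This proves \eqref{eq:defect}.
\end{proof}

\begin{remark}\label{rem:sharp}
Let $\lambda,\mu\ge1$ and $m=n=2$. For $N\ge5$, the sequences $a=(1,N,\lambda N^2)$ and $b=(1,N,\mu N^2)$ are $\ALC(2)$, with defects $\lambda$ and $\mu$. As $N\to\infty$ we have $c_0=1$, $c_1\sim N^2$ and $c_2\sim\lambda\mu N^4$. Hence $c_0c_2/c_1^2\to\lambda\mu$, and \eqref{eq:defect} cannot be improved.
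\end{remark}

\section{Lorentzian polynomials with stable derivatives}\label{sec:lor}
Fix $r\ge2$. Let $\Lo_r$ be the set of Lorentzian polynomials $F$ such that every derivative $\partial^\alpha F$ of degree at most $r$ is stable. We say that $(w_0,\dots,w_n)$ belongs to $\T_r^\circ$ if it is LC-NIZ and $J_{s,k}(w;x)$ is real-rooted or zero whenever $s\le r$ and $0\le k\le n-s$. By (L3),
\begin{equation}\label{eq:bivariate}
(w_0,\dots,w_n)\in\T_r^\circ\iff\sum_j\binom njw_jx^jy^{n-j}\in\Lo_r .
\end{equation}
The next three lemmas adapt to $\Lo_r$ arguments of Borcea and Br\"and\'en~\cite{BB09}, Br\"and\'en and Huh~\cite{BH20}, and Ross, S\"uss and Wannerer~\cite{RSW23}.

\begin{lemma}\label{lem:closure}
The class $\Lo_r$ is closed under the operators $\partial_i$ and $\partial_i+\partial_j$, under products, under polarization, and under replacing variables by sums of variables or by zero.
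\end{lemma}

\begin{proof}
By (L1), only the stability of derivatives needs proof. It is immediate for $\partial_i$, for products in disjoint sets of variables, for setting a variable to zero, and for replacing $x$ by $x+y$ with $y$ a new variable. It is also immediate for polarization, because a nonzero derivative of a polarization is a multiple of a polarization of a derivative.

For $\partial_i+\partial_j$, let $F\in\Lo_r$, and let $G=\partial^\alpha F$ have degree between $2$ and $r+1$. Then $G_i=\partial_iG$ and $G_j=\partial_jG$ are stable, and we must show that $G_i+G_j$ is stable. We may assume that both are nonzero. Put $R=\partial_i\partial_jG$.

If $R\ne0$, then $R$ is stable, and both $G_i/R$ and $G_j/R$ have nonnegative imaginary part when all variables lie in the upper half-plane. Their sum is nonzero and homogeneous of degree one, so it is not constant. By the open mapping theorem it does not vanish.

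If $R=0$, let $\mathcal H$ be the Hessian of $G$ at a point $w$ with positive coordinates. Let $v$ be the vector with entries $G_j(w)$ in position $i$, $-G_i(w)$ in position $j$, and zero elsewhere. By Euler's identity, $w^{\mathsf T}\mathcal Hw>0$ and $v^{\mathsf T}\mathcal Hw=0$. Also $v^{\mathsf T}\mathcal Hv\ge0$, since $R=0$. By (L2), this forces $\mathcal Hv=0$. Thus $G_j\nabla G_i=G_i\nabla G_j$ on the positive orthant. So $G_i$ is a positive multiple of $G_j$, and the sum is stable.

Finally, a derivative of $F(x,x,x_3,\dots)$ is obtained from some $(\partial_1+\partial_2)^k\partial^\alpha F$ by identifying the first two variables. So $\Lo_r$ is closed under identifying variables. General products and substitutions are compositions of the operations already treated.
\end{proof}

\begin{lemma}\label{lem:symbol}
Let $T$ be a linear map from the polynomials of degree at most $\kappa_i$ in $x_i$, $1\le i\le d$, to polynomials. Extend $T$ by treating all other variables as constants. If the symbol $T\bigl[\prod_i(x_i+u_i)^{\kappa_i}\bigr]$ lies in $\Lo_r$, then $T$ preserves $\Lo_r$.
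\end{lemma}

\begin{proof}
Let $F=\sum_\alpha F_\alpha x^\alpha\in\Lo_r$ lie in the domain of $T$. Polarize $F$ in each $x_i$, using new variables $x_{ij}$ with $1\le j\le\kappa_i$. Polarize the symbol in each $u_i$, using new variables $u_{ij}$. Multiply the two results, apply $\prod_{i,j}(\partial_{x_{ij}}+\partial_{u_{ij}})$, and set all $x_{ij}$ and $u_{ij}$ to zero. The outcome is $\sum_\alpha F_\alpha T(x^\alpha)=T(F)$. Every step preserves $\Lo_r$ by Lemma~\ref{lem:closure}.
\end{proof}

Let $\D_r$ be the set of homogeneous polynomials $F(x_1,\dots,x_d)$ such that $F(\partial)X^\kappa\in\Lo_r$ for all monomials $X^\kappa=X_1^{\kappa_1}\cdots X_d^{\kappa_d}$. By differentiation, it suffices to check the case $\kappa_1=\dots=\kappa_d$ with this common value large. For $r=2$ these are the dually Lorentzian polynomials of~\cite{RSW23}.

\begin{lemma}\label{lem:dual}
The class $\D_r$ contains all variables. It is closed under products, under replacing variables by sums of variables, and under taking the coefficient of a power of one variable. Moreover, $\sum_{i=0}^ma_ix^iy^{m-i}\in\D_r$ if and only if $a\in\T_r$.
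\end{lemma}

\begin{proof}
The first claim is clear. For $F\in\D_r$, the symbol of $F(\partial)$ is obtained from $F(\partial)X^\kappa$ by replacing $X$ by $X+u$. So $F(\partial)$ preserves $\Lo_r$ by Lemma~\ref{lem:symbol}. Closure under products follows. For a $0$--$1$ matrix $E$ we have
\begin{equation*}
F(E\partial)X^\kappa=F(\partial_Y)(X+E^{\mathsf T}Y)^\kappa\big|_{Y=0},
\end{equation*}
which gives closure under substitution. If $F_k$ is the coefficient of $z^k$ in $F$, then $k!\,F_k(\partial)X^\kappa=F(\partial)(X^\kappa Z^k)|_{Z=0}$, which gives closure under taking coefficients.

Finally, let $A=\sum_ia_ix^iy^{m-i}$, $\kappa\ge m$ and $N=2\kappa-m$. Then $A(\partial)X^\kappa Y^\kappa$ is a positive multiple of $\sum_j\binom Nja_{\kappa-j}X^jY^{N-j}$. The last claim follows from \eqref{eq:bivariate}.
\end{proof}

The next lemma supplies the one explicit member of $\Lo_r$ that we need.

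\begin{lemma}\label{lem:bailey}
Let $n\ge0$ and $\mu\ge r$ be integers. Then $\Lo_r$ contains the polynomial
\begin{equation*}
P(Y,Z,W)=\sum_{\substack{u,v\ge0\\u+v\le n}}\frac{(u+v+r)!}{r!\,u!\,v!}\cdot\frac{Y^{\mu+u}Z^{\mu+v}W^{n-u-v}}{(\mu+u)!\,(\mu+v)!\,(n-u-v)!}.
\end{equation*}
\end{lemma}

\begin{proof}
The support is a translate of a discrete simplex, hence M-convex. So it suffices to prove that every derivative
\begin{equation*}
Q=\partial_Y^{\mu+u_0}\partial_Z^{\mu+v_0}\partial_W^{n-r-u_0-v_0}P
\end{equation*}
of degree $r$ is stable. Here $u_0$ and $v_0$ may be negative. Put $\alpha=|u_0|$, $\beta=|v_0|$, $e=\max(0,-u_0)$, $e'=\max(0,-v_0)$ and $d=r-e-e'$. If $d<0$, then $Q=0$. Otherwise, substituting $u=\max(u_0,0)+i$ and $v=\max(v_0,0)+j$ gives
\begin{equation*}
r!\,Q=Y^eZ^{e'}\sum_{i+j\le d}\frac{(\alpha+\beta+d+i+j)!}{(\alpha+i)!\,(\beta+j)!}\cdot\frac{Y^iZ^jW^{d-i-j}}{i!\,j!\,(d-i-j)!}.
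\end{equation*}
The sum is a positive multiple of $W^d\Phi(-Y/W,-Z/W)$. Here, with rising factorials and $\gamma=\alpha+\beta+d+1$,
\begin{equation*}
\Phi(\xi,\eta)=\sum_{i,j\ge0}\frac{(-d)_{i+j}(\gamma)_{i+j}}{(\alpha+1)_i(\beta+1)_j\,i!\,j!}\,\xi^i\eta^j
\end{equation*}
is an Appell function $F_4$. Bailey's product formula~\cite[Section 9.6]{Bai35} states that
\begin{equation*}
\Phi\bigl(s(1-t),t(1-s)\bigr)={}_2F_1(-d,\gamma;\alpha+1;s)\;{}_2F_1(-d,\gamma;\beta+1;t).
\end{equation*}
The two factors are multiples of the Jacobi polynomials $P_d^{(\alpha,\beta)}(1-2s)$ and $P_d^{(\beta,\alpha)}(1-2t)$. So the first has zeros $s_1,\dots,s_d\in(0,1)$, and the second has zeros $1-s_1,\dots,1-s_d$. Since
\begin{equation*}
\Bigl(1-\frac s{s_k}\Bigr)\Bigl(1-\frac t{1-s_k}\Bigr)=1-\frac{s(1-t)}{s_k}-\frac{t(1-s)}{1-s_k},
\end{equation*}
we conclude that $Q$ is a multiple of $Y^eZ^{e'}\prod_k\bigl(W+Y/s_k+Z/(1-s_k)\bigr)$. This product is stable.
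\end{proof}

\section{Proof of the theorem on Tur\'an inequalities}\label{sec:proofturan}
Lemma~\ref{lem:bailey} contains the weight $\binom{u+v+r}{r}$. We first show that a sequence in $\T_{3r}$ can be divided by such a weight at both ends. The argument counts sign changes.

\begin{lemma}\label{lem:signs}
Let $b\in\T_R$, $s<R$ and $\lambda>0$. Then $\bigl(J_{s,k}(b;-\lambda)\bigr)_{k\in\Z}$ has at most $s$ sign changes.
\end{lemma}

\begin{proof}
We may assume that $b$ has support $[0,n]$. For $-s\le k\le n$, write the zeros of $J_{s,k}$ as $-\rho_i(k)$ with $0\le\rho_1(k)\le\dots\le\rho_s(k)\le\infty$, where infinite values account for a drop in degree. For $F=J_{s+1,k}$ we have
\begin{equation}\label{eq:jensen}
F=J_{s,k}+xJ_{s,k+1},\qquad F'=(s+1)J_{s,k+1}.
\end{equation}
Suppose first that $F$ has $s+1$ simple negative zeros. In each gap between them, the function $(s+1)/(-x)+F'/F=(s+1)J_{s,k}/(-xF)$ is positive at the zero of $F'$ and tends to $-\infty$ at the right endpoint. So $J_{s,k}$ and $J_{s,k+1}$ both interlace $F$, and $\rho_i(k)\le\rho_i(k+1)$ for all $i$. By continuity these statements hold in general.

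Let $\lambda$ differ from all $\rho_i(k)$. Then $J_{s,k}(b;-\lambda)$ has sign $(-1)^{\nu(k)}$, where $\nu(k)=\#\{i:\rho_i(k)<\lambda\}$. As $\nu$ is monotone with values in $[0,s]$, there are at most $s$ sign changes. The remaining values of $\lambda$ follow by taking limits.
\end{proof}

Let $\mathcal X\subseteq\Z$ have finite complement, and let $\varphi:\mathcal X\to\mathbb R$ be nonzero with finite support. Let $V_s(\varphi)$ be the number of sign changes in the sequence of divided differences of $\varphi$ on $s+1$ consecutive points of $\mathcal X$.

\begin{lemma}\label{lem:rolle}
Suppose that $\varphi$ vanishes at $x_0\in\mathcal X$ and at all points on one side of $x_0$. Let $\psi(x)=\varphi(x)/|x-x_0|$ on $\mathcal X\setminus\{x_0\}$. Then $V_s(\psi)\le V_{s+1}(\varphi)-1$.
\end{lemma}

\begin{proof}
By symmetry, let $\varphi$ vanish to the left of $x_0$. List $\mathcal X$ as $\cdots<x_{-1}<x_0<x_1<\cdots$, and put $F_i=\varphi[x_i,\dots,x_{i+s+1}]$. Since $\varphi(x_0)=0$, we have $\psi[\mathcal Y]=\varphi[\mathcal Y\cup\{x_0\}]$ for every finite nonempty $\mathcal Y\subset\mathcal X\setminus\{x_0\}$. So the divided differences of order $s$ of $\psi$ form a sequence $G$ with $G_i=F_i$ for $i\le0$ and $G_i=\psi[x_{i+1},\dots,x_{i+s+1}]$ for $i\ge0$. For $i\ge1$, the Leibniz rule gives
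\begin{equation*}
(x_{i+s+1}-x_i)F_i=(x_{i+s+1}-x_0)G_i-(x_i-x_0)G_{i-1}.
\end{equation*}
Divide the nonzero terms of $G$ into maximal blocks of constant sign. At the first index of each block, $F$ has the same sign as $G$. The last index $i$ with $G_i\neq0$ satisfies $i\ge0$, because $\psi$ is nonzero, finitely supported, and zero to the left of $x_0$. At that index, $F_{i+1}$ and $G_i$ have opposite signs. Hence $F$ has more sign changes than $G$.
\end{proof}

\begin{proposition}\label{prop:divide}
If $b\in\T_{3r}$ has support $[0,n]$, then $(g_0,\dots,g_n)\in\T_r^\circ$, where
\begin{equation*}
g_j=b_j\Big/\binom{j+r}{r}\binom{n-j+r}{r}.
\end{equation*}
\end{proposition}

\begin{proof}
Let $\lambda>0$. For any sequence $w$, the divided difference of $j\mapsto\lambda^jw_j$ on $k,\dots,k+s$ is
\begin{equation}\label{eq:divdiff}
(-1)^s\lambda^kJ_{s,k}(w;-\lambda)/s! .
\end{equation}
For $s<r$, Lemma~\ref{lem:signs} therefore gives $V_{s+2r}(\lambda^jb_j)\le s+2r$ on $\Z$. Apply Lemma~\ref{lem:rolle} at each of the $2r$ points $-r,\dots,-1$ and $n+1,\dots,n+r$. On the remaining points, the function $\psi(j)=\lambda^jg_j$, extended by zero, satisfies
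\begin{equation}\label{eq:V}
V_s(\psi)\le s\qquad(s<r).
\end{equation}

Let $1\le s<r$, and let $D$ be the sequence of divided differences of order $s-1$ of $\psi$. We claim that $D$ has no three consecutive terms of one sign whose middle term is strictly smaller in absolute value than both others. Indeed, taking differences of a nonzero finite sequence raises the number of sign changes by at least one, and by at least three if such a triple is present. So $D$ has at least $s-1$ sign changes, and such a triple would give $V_s(\psi)\ge s+2$. This contradicts \eqref{eq:V}.

We now prove by induction on $s\le r$ that $J_{s,k}=J_{s,k}(g;x)$ is real-rooted for $0\le k\le n-s$. This is clear for $s\le1$. Assume it for some $s$ with $1\le s<r$, and let $0\le k\le n-s-1$. Put $A_h=J_{s-1,k+h}$ for $h=0,1,2$. Denote the zeros of
\begin{equation*}
J_{s,k}=A_0+xA_1,\qquad J_{s,k+1}=A_1+xA_2,\qquad A_1
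\end{equation*}
by $-u_i$, $-v_i$ and $-w_i$, respectively, with $u_i,v_i,w_i$ in increasing order. Put $w_0=0$ and $w_s=\infty$. As in the proof of Lemma~\ref{lem:signs}, $A_1$ interlaces both other polynomials, so $u_i,v_i\in[w_{i-1},w_i]$.

Suppose that $v_i<u_i$ for some $i$, and choose $\lambda\in(v_i,u_i)$. Put $\varepsilon=(-1)^{i-1}$. At $x=-\lambda$, the polynomials $J_{s,k}$ and $A_1$ have sign $\varepsilon$, while $J_{s,k+1}$ has sign $-\varepsilon$. Hence at this point
\begin{equation*}
\varepsilon A_0>\varepsilon\lambda A_1>0,\qquad\varepsilon\lambda^2A_2>\varepsilon\lambda A_1 .
\end{equation*}
By \eqref{eq:divdiff}, this is a triple of the excluded kind. Therefore $0<u_1\le v_1\le u_2\le\dots\le u_s\le v_s$. So $J_{s,k}$ interlaces $xJ_{s,k+1}$, and their sum $J_{s+1,k}$ is real-rooted. This completes the induction. Since $g$ is positive on $[0,n]$, the case $s=2$ shows that it is LC-NIZ.
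\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:turan}]
Let $m=\deg p$ and $n=\deg q$. Let $A$, $B$ and $C$ be the homogenizations of $\W(p)$, $b=\W(q)$ and $\W(pq)$ in degrees $m$, $n$ and $m+n$. We start from a formula of Br\"and\'en, Ferroni and Jochemko~\cite[Section 2]{BFJ24}:
\begin{equation}\label{eq:BFJ}
C(x,y)=[z^{2n}]\,A(x+z,y+z)\,\Psi_B(x,y,z),\qquad\Psi_B=B\bigl(xz(y+z),\,yz(x+z)\bigr).
\end{equation}
For monomials $A$ and $B$, this is Lemma~\ref{lem:coeff} combined with the binomial theorem. By Lemma~\ref{lem:dual}, $A(x+z,y+z)\in\D_r$, and it suffices to prove that $\Psi_B\in\D_r$.

A factor $x$ or $y$ of $B$ contributes to $\Psi_B$ a factor $xz(y+z)$ or $yz(x+z)$, and these lie in $\D_r$. Removing such factors, we may assume that $b$ has support $[0,n]$. Let $g$ be as in Proposition~\ref{prop:divide}. Put
\begin{equation*}
E_j(y,z)=(y+z)^j(yz)^{n-j}=\sum_{u+v=j}\binom juy^{n-u}z^{n-v},\qquad\Psi=\sum_{j=0}^nb_jE_j(y,z)E_{n-j}(x,z').
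\end{equation*}
Setting $z'=z$ in $\Psi$ gives $\Psi_B$. So it is enough to show that $\Psi\in\D_r$.

Let $\mu\ge r$ and $\kappa=\mu+n$. The polynomial of Lemma~\ref{lem:bailey} can be written as
\begin{equation*}
P(Y,Z,W)=\sum_{j=0}^n\binom{j+r}{r}\,E_j(\partial_Y,\partial_Z)\frac{Y^\kappa Z^\kappa}{\kappa!^2}\cdot\frac{W^{n-j}}{(n-j)!}.
\end{equation*}
Define $T$ on polynomials of degree at most $n$ in each of $W$ and $W'$ as follows. It sends $W^{n-j}W'^{\,j}$ to $j!\,(n-j)!\,g_j$, and it sends all other monomials in $W,W'$ to zero. Its symbol is
\begin{equation*}
T\bigl[(W+u)^n(W'+u')^n\bigr]=n!\sum_j\binom njg_ju^ju'^{\,n-j},
\end{equation*}
which lies in $\Lo_r$ by Proposition~\ref{prop:divide} and \eqref{eq:bivariate}. By Lemmas~\ref{lem:closure}, \ref{lem:symbol} and~\ref{lem:bailey},
\begin{equation*}
\Psi(\partial)\frac{(XYZZ')^\kappa}{\kappa!^4}=T\bigl[P(Y,Z,W)\,P(X,Z',W')\bigr]\in\Lo_r .
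\end{equation*}
Hence $\Psi\in\D_r$, as required.
\end{proof}

\begin{remark}\label{rem:wagner}
Let $a$ be nonnegative. If $a$ is real-rooted, its homogenization $A$ is a product of nonnegative linear forms. Then $A(\partial)X^\kappa Y^\kappa$ is stable, so $a\in\T_r$ for all $r$ by Lemma~\ref{lem:dual}. Conversely, $x^{-s}J_{2s,-s}(a;x)/\binom{2s}{s}\to a(x)$ as $s\to\infty$, so a sequence lying in every $\T_r$ is real-rooted. Thus Theorem~\ref{thm:turan} implies Wagner's theorem.
\end{remark}

\section{Applications}\label{sec:app}
Let $P$ be a lattice polytope with Ehrhart polynomial $L_P$. Then $\deg L_P=\dim P$, and $h_P^*=\W(L_P)$ has nonnegative coefficients~\cite{BR15}. Since $L_{P\times Q}=L_PL_Q$, repeated use of Theorems~\ref{thm:main} and~\ref{thm:turan} gives the following.

\begin{corollary}\label{cor:polytopes}
Let $P,Q_1,\dots,Q_s$ be lattice polytopes, and let $R=P\times Q_1\times\dots\times Q_s$.
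\begin{enumerate}
\item[{\rm(i)}] If $h_P^*$ is unimodal and each $h^*_{Q_i}$ is $\ALC(\dim Q_i)$, then $h_R^*$ is unimodal. This applies in particular when each $h^*_{Q_i}$ is LC-NIZ.
\item[{\rm(ii)}] If $h_P^*\in\T_r$ and each $h^*_{Q_i}\in\T_{3r}$, then $h_R^*\in\T_r$.
\end{enumerate}
\end{corollary}

Part (i) covers many polytopes whose $h^*$-polynomials are not log-concave.

\begin{corollary}
Let $Q$ be a three-dimensional lattice polytope with at least ten lattice points. If $h_P^*$ is unimodal, then so is $h^*_{P\times Q}$.
\end{corollary}

\begin{proof}
Write $h_Q^*=1+h_1x+h_2x^2+h_3x^3$. Here $h_1$ is the number of lattice points minus $4$, and $h_3\le h_1$ is the number of interior lattice points~\cite{BR15}. Since $h_1\ge6$, inequality \eqref{eq:ALC} holds for $n=3$ and $j=1$. For $j=2$ it is trivial if $h_3=0$. If $h_3>0$, Hibi's lower bound theorem~\cite{Hib94} gives $h_2\ge h_1\ge h_3$, so it holds again. In both cases there are no internal zeros. Thus $h_Q^*$ is $\ALC(3)$, and Corollary~\ref{cor:polytopes}(i) applies.
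\end{proof}

For example, let $N\ge1$ be an integer and take the tetrahedron with vertices $(0,0,0)$, $(4,0,0)$, $(0,0,1)$ and $(4,4N,1)$. It has ten lattice points, none of them interior, and normalized volume $16N$. Its $h^*$-polynomial is $1+6x+(16N-7)x^2$, whose defect tends to infinity with $N$.

\end{document}
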